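# Loss and recovery of coherence across the rhombic point of the frustrated Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field simulations of bosons at negative temperature on an anisotropic triangular lattice show momentum peaks in the spiral and Néel regimes, but none near the rhombic point between them. We prove that the full quantum model has such an incoherent window. At low filling $n$ and distance $\delta$ from the rhombic point, coherence decays exponentially once $|T|$ exceeds a constant times $n^{4/3}+n|\delta|^{1/2}$. This holds for every interaction strength, including the hard-core limit, and the scale is sharp for the disappearance of the peaks. On both sides of the window we obtain the peak profile exactly in the dilute limit. At weak coupling the window exists at every filling. For the isolated gas at equal density and energy, every state shows peaks at all times away from the rhombic point, while typical states at that point show none for doubly exponentially long times. The main tool is a cluster expansion for frustrated hopping whose radius of convergence is independent of temperature and interaction.

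## I. Introduction

When the bonds of a lattice favor incompatible relative phases, a small change of the couplings can replace one ordering pattern by another. Order is most fragile where the two patterns meet. Bosons on a triangular lattice with sign-reversed hopping are a simple example. As the hopping becomes anisotropic, their spiral phase pattern unwinds into a Néel pattern at the rhombic point, and a spin liquid has been conjectured nearby for hard-core bosons at half filling [1].

Cold atoms can reach the reversed sign through negative absolute temperatures [2], because the Gibbs state of $H$ at $T<0$ is that of $-H$ at $|T|$. This has now been done on the isotropic triangular lattice [3].

Rapp [4] simulated a quench to negative temperature with the time-dependent Gutzwiller ansatz. Time-of-flight (TOF) peaks appeared for seven of eight anisotropies. They were missing for the one closest to the rhombic point. He left open whether this was an artifact of the approximation, how the coherence length depends on the parameters there, and how the associated grand-canonical state could be computed.

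Later work on this model treated the Mott transition by Gutzwiller and cluster mean-field methods [5]. Bosons with a quartic band minimum, which is what arises at the rhombic point, have also been studied. Po and Zhou argued from an effective phase action that their Berezinskii-Kosterlitz-Thouless temperature vanishes [6]. Radić, Natu, and Galitski found the energy scale $n^{4/3}$ from trial ground states [7]. Wu, Zhou, and Wu obtained a correlation length $T^{-1/4}$ for isotropic quartic dispersion by a one-loop renormalization group [8]. For the classical XY version of the lattice, renormalization-group arguments suggested a reentrant disordered phase that Monte Carlo simulations did not find [9]. These works identify the relevant mechanism, but they give no rigorous bounds on the interacting quantum state.

The rigorous expansions known to us need hopping small compared with the temperature [10,11], or rely on positive random-walk weights [12,13]. Taking absolute values of the weights removes the frustration and lowers the band edge by an amount of the order of the hopping. Only densities exponentially small in $1/|T|$ can be reached in that way. We construct an expansion that keeps the signs.

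We study the reversed Hamiltonian

$$
K=\underbrace{\sum_{r,r'}h_{rr'}b_r^\dagger b_{r'}}_{K_0}+\underbrace{\frac U2\sum_r\hat n_r(\hat n_r-1)+\sum_r v_r\hat n_r}_{V}. \tag{1}
$$

Here $h_{rr'}=J_2>0$ on one family of bonds and $J_1>0$ on the other two. The constant diagonal of $h$ puts the band minimum at zero. We allow any $U,v_r\in[0,\infty]$. Up to a multiple of the particle number, $-K$ is the attractive, antitrapped Hamiltonian of Ref. [4]. From now on $T$ stands for $|T|$.

Section II collects estimates on the band, and Sec. III defines the ensemble and the observables. The expansion is built in Sec. IV. Section V contains the results and their proofs, and Sec. VI discusses their scope.

## II. Triangular lattice near the rhombic point

We set $4J_2=\hbar=k_B=1$ and

$$
\delta=\frac{J_1}{2J_2}-1,\qquad |\delta|\le\tfrac12 .
$$

The isotropic lattice has $\delta=-1/2$ and the rhombic point is $\delta=0$. The range includes all lattices simulated in Ref. [4]. The letters $c,C$ denote positive constants independent of all model parameters and of the volume. They may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

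Label the sites by $r=(x,y)\in\mathbb Z^2$ with $x+y$ even. The $J_2$ bonds are $(\pm2,0)$ and the $J_1$ bonds are $(\pm1,\pm1)$. We work on a torus $\Lambda$ of even side $L$, taken large after all other parameters and distances are fixed. Momentum sums then approximate zone averages, denoted by a bar, as closely as needed. Open boundaries are obtained by setting $v_r=\infty$.

The gauge change $b_r\to(-1)^yb_r$ moves the Néel momentum to the origin. The hopping energy at $k=(p,q)$ becomes $\frac12\cos2p-2(1+\delta)\cos p\cos q$, on the zone $|p|\le\pi/2$, $|q|\le\pi$. With $u=1-\cos p$, the dispersion of $h$ is therefore

$$
\varepsilon(k)=\varepsilon_0(p)+2(1+\delta)(1-u)(1-\cos q),\qquad
\varepsilon_0=(u+\delta)^2-\max(\delta,0)^2 . \tag{2}
$$

It vanishes at $k=0$ for $\delta\ge0$. For $\delta<0$ it vanishes at $(\pm p_*,0)$, where $\cos p_*=1+\delta$.

To an energy $E>0$ we attach two lengths and a density,

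$$
\ell_x(E)=\Big(\frac{|\delta|+\sqrt E}{E}\Big)^{1/2},\qquad
\ell_y(E)=E^{-1/2},\qquad
\Omega(E)=\frac1{\ell_x\ell_y}. \tag{3}
$$

For $t\ge1$ they satisfy $\ell_{x,y}(tE)\le t^{-1/4}\ell_{x,y}(E)$ and $t^{3/4}\le\Omega(tE)/\Omega(E)\le t$. For a momentum $\kappa$ we write $|\kappa|_E=\ell_x(E)|\kappa_x|+\ell_y(E)|\kappa_y|$.

**Lemma 1.**

(a) The fraction $\mathcal N(E)$ of the zone with $\varepsilon\le E$ is at most $C\Omega(E)$. For $E\le1$ it is at least $c\Omega(E)$.

(b) The function $w=(1+\varepsilon/E)^{1/4}$ satisfies $|w(k+\kappa)-w(k)|\le C|\kappa|_E$.

(c) For $E\le1$ there are at least $c|\Lambda|\Omega(E)$ normalized wave packets with $\langle h\rangle\le E$ whose supports are disjoint and not joined by any bond.

*Proof.* (a) We have $\varepsilon\asymp\varepsilon_0+q^2$. This is immediate for $u\le3/4$, and otherwise $\varepsilon_0\ge1/16$. Moreover $\varepsilon_0\asymp p^4+\delta p^2$ for $\delta\ge0$, while $\varepsilon_0\asymp(p^2-p_*^2)^2$ with $p_*^2\asymp|\delta|$ for $\delta<0$. For $E\le1$ the set $\{\varepsilon_0\le E\}$ thus has length $\asymp1/\ell_x(E)$, and $\{q^2\le E\}$ has length $\asymp1/\ell_y(E)$. For $E\ge1$ we have $\Omega(E)\ge c$.

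(b) Differentiation gives $|\partial_q\varepsilon|\le C|q|\le C\sqrt\varepsilon$ and

$$
\partial_p\varepsilon=2\sin p\,[\,u+\delta-(1+\delta)(1-\cos q)\,].
$$

For either sign of $\delta$,

$$
\sin^2p\le2u,\qquad u\le|\delta|+\sqrt{\varepsilon_0},\qquad u(u+\delta)^2\le\varepsilon_0(|\delta|+\sqrt{\varepsilon_0}).
$$

Hence $|\partial_p\varepsilon|^2\le C\varepsilon(|\delta|+\sqrt\varepsilon)$, and so

$$
|\partial_p\varepsilon|\le CE\ell_xw^3,\qquad |\partial_q\varepsilon|\le CE\ell_yw^3. \tag{4}
$$

Now use $\nabla w=\nabla\varepsilon/(4Ew^3)$.

(c) Let $k_*$ be a zero of $\varepsilon$. By (b), $\varepsilon(k_*+\kappa)\le CE(|\kappa|_E+|\kappa|_E^4)$. Stretch a fixed smooth bump $\chi$ to a rectangle with sides $M\ell_x,M\ell_y$. Fourier transformation gives $|h(\chi e^{ik_*\cdot r})|\le CE/M$ at every site. Take $M$ to be a large constant and fill the torus with separated translates. ∎

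Summing (a) over dyadic energy shells gives, for $T\le1$ and $E>0$,

$$
\overline{e^{-\varepsilon/T}}\asymp\overline{e^{-\varepsilon/2T}}\asymp\Omega(T), \tag{5}
$$

$$
\overline{(\varepsilon+E)^{-1}}\le C\sum_{i\ge0}\frac{\Omega(2^iE)}{2^iE}
\le C\min\Big\{E^{-1/4},\ \frac{\ln(2+\delta^2/E)}{\sqrt{|\delta|}}\Big\}. \tag{6}
$$

## III. Ensemble and model parameters

The equilibrium state is $\rho=z^{\hat N}e^{-K/T}/Z$, with the fugacity $z$ measured from the true band edge. We always assume $T\le1$. The mean particle number is $\bar N=n|\Lambda|$.

The TOF intensity is the momentum distribution $n_k=\langle\hat n_k\rangle$ times a smooth Wannier envelope [4]. For a normalized orbital $f$ we write $\hat n_f=b^\dagger(f)b(f)$. A quasiclassical field requires an orbital with large occupation. For $v=0$ we also use the coherence function

$$
g(d)=\frac{\langle b_r^\dagger b_{r+d}\rangle}{n}=\frac1{\bar N}\sum_kn_ke^{ik\cdot d}.
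$$

The degeneracy parameter and the associated temperature are

$$
D=\frac n{\Omega(T)},\qquad T_*=n^{4/3}+n\sqrt{|\delta|}. \tag{7}
$$

Since $\Omega(T_*)\asymp n$, the parameter $D$ is small exactly when $T/T_*$ is large.

We use the relative entropy $S(\sigma|\rho)=\mathrm{Tr}\,\sigma(\ln\sigma-\ln\rho)$. The Gibbs variational principle and the Golden-Thompson inequality give, for self-adjoint $O$,

$$
\mathrm{Tr}\,\sigma O\le S(\sigma|\rho)+\ln\mathrm{Tr}\,\rho e^{O}. \tag{8}
$$

Controlling one-body densities by relative entropy is a standard idea for Bose gases [14]. We need the following simple version.

**Lemma 2.** Let $\rho_0$ be the ideal-gas state with $v=0$, fugacity $z<1$, occupations $n_k^0$, and mean particle number $\bar N_0$. For any state $\sigma$ with occupations $n_k$ and any $0<a\le1/4$,

$$
\sum_k|n_k-n_k^0|\le\frac{S(\sigma|\rho_0)}{a(1-z)}+4a\bar N_0 .
$$

*Proof.* Apply (8) with $O=\sum_k\phi_k\hat n_k$ and $\phi_k=a(1-z)\,\mathrm{sgn}(n_k-n_k^0)$. Since $1+n_k^0\le1/(1-z)$, we have $|n_k^0(e^{\phi_k}-1)|\le1/2$. Therefore

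$$
\ln\langle e^{\phi_k\hat n_k}\rangle_0=-\ln[1-n_k^0(e^{\phi_k}-1)]\le\phi_kn_k^0+\frac{4\phi_k^2n_k^0}{1-z}.
$$

Sum over $k$ and divide by $a(1-z)$. ∎

## IV. Expansion in overlapping boxes

At low temperature the hopping across the wall of a box is much larger than $T$, so cutting bonds is a large perturbation. We instead attach to each particle a label that names one of several overlapping boxes. Changes of label are small compared with the kinetic energy, and the interaction ignores the labels.

Partitions of unity with analytic decoupling parameters are familiar from Balaban's random-walk expansions [15]. Here we apply them directly to the many-body semigroup.

Choose $L_x\in[8\ell_x(T),16\ell_x(T)]$ and $L_y\in[8\ell_y(T),16\ell_y(T)]$ such that $L/L_x$ and $L/L_y$ are integers. Fix a real $\vartheta\in C_c^\infty(-\frac34,\frac34)$ with $\sum_{m\in\mathbb Z}\vartheta(t-m)^2=1$. For $j=(j_1,j_2)$ in the resulting periodic set of labels $\mathcal B$, let

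$$
\chi_j(r)=\vartheta(x/L_x-j_1)\,\vartheta(y/L_y-j_2),
$$

$$
B_j=\{r:\ |x/L_x-j_1|<1,\ |y/L_y-j_2|<1\}.
$$

The box $B_j$ contains the support of $\chi_j$ and all sites one bond away from it. Each site lies in at most four boxes. Two labels are *adjacent* if $|j-j'|_\infty=1$, and distinct nonadjacent labels have disjoint boxes. Write $B(X)=\bigcup_{j\in X}B_j$. A nonempty connected set of labels is a *polymer*.

**Lemma 3.** For every $\eta>0$ there is $z_1\in(0,1)$, depending only on $\eta$, with the following property. For finite $U,v_r\ge0$,

$$
e^{-K/T}=\sum_{X\subset\mathcal B}\mathcal W(X).
$$

If $X$ has components $X_i$, then $\mathcal W(X)$ is the tensor product of number-conserving operators $\mathcal W(X_i)$ on the regions $B(X_i)$ and the vacuum projector elsewhere. For $X\neq\emptyset$, the $N$-particle blocks satisfy $\mathcal W_0(X)=0$ and, in trace norm,

$$
\sum_Nz_1^N\|\mathcal W_N(X)\|_1\le\eta^{|X|}. \tag{9}
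$$

*Proof. Step 1: enlarging the one-particle space.* Let $\mathfrak h=\bigoplus_j\ell^2(B_j)$ and $I\psi=(\chi_j\psi)_j$, so that $I^*I=1$. On $\mathfrak h$ define

$$
h_B=\bigoplus_jh_j,\qquad h_j=1_{B_j}h1_{B_j},\qquad Q_{jj'}=[\chi_j,h]\chi_{j'}.
$$

The block $Q_{jj'}$ vanishes unless $j,j'$ are equal or adjacent. Since $h_j\chi_j=h\chi_j$ and $\sum_j\chi_j^2=1$,

$$
(h_B+Q)I=Ih. \tag{10}
$$

For $s\in\mathbb C^{\mathcal B}$, let $\hat s$ multiply the $j$th component by $s_j$, and set $h(s)=h_B+\hat sQ\hat s$. On symmetric tensors define

$$
K_N(s)=\sum_{i=1}^Nh(s)_i+V(r_1,\dots,r_N),\qquad
\mathcal T_N(s)=(I^*\hat s)^{\otimes N}e^{-K_N(s)/T}(\hat sI)^{\otimes N}.
$$

Each $\mathcal T_N(s)$ is a finite matrix on the physical $N$-particle space and is entire in $s$. Let $\mathcal T=\bigoplus_N\mathcal T_N$.

The map $I$ preserves positions, so it also intertwines $V$. With (10) this gives $\mathcal T(1_{\mathcal B})=e^{-K/T}$.

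For $s=1_Y$, particles carry only labels in $Y$, and a label never leaves its component of $Y$. Particles in different components never share a site. Hence $\mathcal T(1_Y)$ factorizes over the components of $Y$, with the vacuum outside $B(Y)$. The operators

$$
\mathcal W(X)=\sum_{Y\subset X}(-1)^{|X\setminus Y|}\mathcal T(1_Y)
$$

then have all the stated algebraic properties.

*Step 2: a form bound.* Put $R=1+e/\eta$ and assume $|s_j|\le R$. Let $E=AT$ with $A\ge1$, and let $\|\psi\|_E^2=\langle\psi,(h+E)\psi\rangle$. Two adjacent boxes can be viewed as part of the infinite lattice.

Multiplication by $e^{i\kappa\cdot r}$ shifts momenta. By Lemma 1(b) and $w\ge1$, it changes $w$ by a factor between $\theta^{-1}$ and $\theta$, where $\theta=1+C|\kappa|_E$. Since $\varepsilon+E=Ew^4$,

$$
\|e^{i\kappa\cdot r}\psi\|_E\le\theta^2\|\psi\|_E,\qquad
|\langle\varphi,[e^{i\kappa\cdot r},h]\psi\rangle|\le(\theta^2-\theta^{-2})\|\varphi\|_E\|\psi\|_E .
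$$

Write $\chi_j(r)=\int\hat\chi_j(\kappa)e^{i\kappa\cdot r}d^2\kappa$. By scaling, $\int|\hat\chi_j|(1+|\kappa|_T)^2d^2\kappa\le C$. Also $|\kappa|_E\le A^{-1/4}|\kappa|_T$. Integrating the two estimates gives

$$
|\langle\psi_j,Q_{jj'}\psi_{j'}\rangle|\le CA^{-1/4}\|\psi_j\|_E\|\psi_{j'}\|_E .
$$

Each label couples to at most nine labels, so

$$
|\langle\psi,\hat sQ\hat s\psi\rangle|\le CR^2A^{-1/4}\langle\psi,(h_B+AT)\psi\rangle .
$$

Fix $A$, depending only on $R$, so that the prefactor is at most $1/2$. The Hermitian part of $h(s)$ then obeys

$$
\mathrm{Re}\,h(s)\ge\tfrac12(h_B-AT). \tag{11}
$$

*Step 3: trace norms.* Every matrix $M$ satisfies $\|e^M\|_1\le\mathrm{Tr}\,e^{\mathrm{Re}M}$. This follows from Hölder's inequality applied to the Trotter product $(e^{\mathrm{Re}M/m}e^{i\,\mathrm{Im}M/m})^m$.

Let $s$ be supported in $X$, so that only labels in $X$ occur. Use this inequality, (11), and $V\ge0$, and sum the resulting ideal-gas traces over $N$. If $z_2=z_1R^2e^{A/2}\le1/2$, then

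$$
\sum_Nz_1^N\|\mathcal T_N(s)\|_1\le\prod_{j\in X}\det(1-z_2e^{-h_j/2T})^{-1}
\le\exp\Big(2z_2\sum_{j\in X}\mathrm{Tr}\,e^{-h_j/2T}\Big).
$$

Jensen's inequality in an eigenbasis of $h_j$, together with (5), gives

$$
\mathrm{Tr}\,e^{-h_j/2T}\le|B_j|\,\overline{e^{-\varepsilon/2T}}\le C .
$$

For small $z_1$ the sum over $N$ is therefore at most $e^{|X|}$. Finally, Cauchy's formula gives

$$
\mathcal W_N(X)=\oint_{|s_j|=R}\mathcal T_N(s)\prod_{j\in X}\frac{ds_j}{2\pi i\,s_j(s_j-1)} .
$$

Each integral contributes a factor at most $1/(R-1)=\eta/e$, which proves (9). ∎

The size of $V$ never entered. We used only that it is nonnegative, on-site, and diagonal in position.

## V. Analytical results

### A. Results near the rhombic point

In this subsection $\ell_x,\ell_y$ are evaluated at $E=T$, and distances are measured on the torus.

**Theorem 1.** There is a constant $z_0>0$ such that the following hold for $z\le z_0$ and all $U,v_r\in[0,\infty]$. For every box $B_j$ and displacement $d$,

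$$
\sum_{r\in B_j}|\langle b_r^\dagger b_{r+d}\rangle|\le Cz\,e^{-c(|d_x|/\ell_x+|d_y|/\ell_y)}. \tag{12}
$$

For every normalized orbital $f$ and integer $m\ge1$,

$$
\mathrm{Prob}(\hat n_f\ge m)\le(Cz)^m. \tag{13}
$$

Both bounds are independent of the trap and of the cloud size. The second controls single TOF images: the probability that some momentum mode holds $m$ or more atoms is at most $|\Lambda|(Cz)^m$. It thus also excludes peaks whose positions vary from shot to shot.

*Proof.* We may take $U,v_r$ finite. Infinite values follow at fixed volume by dominated convergence, since the weight of each $N$-particle sector is bounded by the ideal-gas weight.

At most $64^m$ polymers of size $m$ contain a given label. Fix $\eta$ so that

$$
\sum_{\text{polymers }X\ni j}(2^9e\,\eta)^{|X|}\le\tfrac14. \tag{14}
$$

Allow complex $z$ with $\zeta=|z|/z_1\le1/2$. Put $\omega(X)=\mathrm{Tr}\,z^{\hat N}\mathcal W(X)$ and $Z(Y)=\sum_{X\subset Y}\omega(X)$. Let $X^+$ be $X$ together with its adjacent labels, so $|X^+|\le9|X|$.

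We use the standard induction for polymer gases [16]. For $j\in Y$,

$$
Z(Y)=Z(Y\setminus j)+\sum_{\text{polymers }X:\ j\in X\subset Y}\omega(X)\,Z(Y\setminus X^+).
$$

Assume that $Z\ne0$ on all smaller sets, and that deleting one label from such a set increases $|Z|$ by at most a factor 2. By (9) and (14), the last sum is then at most $|Z(Y\setminus j)|/4$ in modulus. This closes the induction and gives

$$
|Z(\mathcal B\setminus X^+)/Z(\mathcal B)|\le2^{9|X|}\quad\text{for every }X. \tag{15}
$$

Each component conserves its own particle number. The one-body density matrix is therefore

$$
\gamma=\sum_{\text{polymers }X}\gamma_X\,\frac{Z(\mathcal B\setminus X^+)}{Z(\mathcal B)},
$$

where $\gamma_X$ is the one-body reduction of $z^{\hat N}\mathcal W(X)$. It is supported in $B(X)$, and $\|\gamma_X\|_1\le\zeta\eta^{|X|}$ because $N\zeta^N\le\zeta$.

A polymer whose region meets both $B_j$ and $B_{j'}$ has at least $|j-j'|_\infty-1$ labels. Thus (14) and (15) give

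$$
\|1_{B_j}\gamma1_{B_{j'}}\|_1\le C|z|e^{-|j-j'|_\infty}.
$$

The absolute sum along a shifted diagonal of a matrix is bounded by its trace norm, so (12) follows. Summing over boxes also gives

$$
\|\gamma\|\le C|z|,\qquad\|\gamma\|_1\le C|z|\,|\Lambda|\,\Omega(T). \tag{16}
$$

For (13), take $z,t>0$ and consider

$$
\Xi(t)=\big\langle e^{\sqrt t\,b^\dagger(f)}e^{\sqrt t\,b(f)}\big\rangle
=\sum_{m\ge0}\frac{t^m}{m!}\Big\langle\binom{\hat n_f}{m}\Big\rangle .
$$

The inserted operator is a product over sites. It changes each polymer weight to $\omega(X)+\omega'(X)$.

Let $f_X=1_{B(X)}f$. On $N$ particles, $b^\dagger(f_X)^mb(f_X)^m$ has norm $m!\binom Nm\|f_X\|^{2m}$. Also $\binom Nm\zeta^N\le(2\zeta)^m$. Hence (9) gives

$$
|\omega'(X)|\le\eta^{|X|}(e^{a_X}-1)\le\eta^{|X|}a_Xe^{a_X},\qquad a_X=2\zeta t\|f_X\|^2 .
$$

Expand in the factors $\omega'$ and resum the remaining polymers using (15). The polymers carrying $\omega'$ have disjoint regions, so their $a_X$ add up to at most $2\zeta t$. Therefore

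$$
\Xi(t)\le e^{2\zeta t}\exp\Big(\sum_{\text{polymers }X}(2^9\eta)^{|X|}a_X\Big)\le e^{4\zeta t}.
$$

The last step uses (14) and $\sum_j\|1_{B_j}f\|^2\le4$.

All terms in the series for $\Xi$ are nonnegative. Choosing $t=m/(4\zeta)$ gives $\langle\binom{\hat n_f}{m}\rangle\le(4e\zeta)^m$, which implies (13). ∎

We now express the result through the density and show that the scale $T_*$ is sharp.

**Theorem 2.** Let $v=0$ and $U\in[0,\infty]$. There is a constant $D_0>0$ such that for $D\le D_0$,

$$
\max_kn_k\asymp D,\qquad |g(d)|\le Ce^{-c(|d_x|/\ell_x+|d_y|/\ell_y)}, \tag{17}
$$

$$
g(d)=\frac{\sum_ke^{ik\cdot d-\varepsilon(k)/T}}{\sum_ke^{-\varepsilon(k)/T}}+O(D). \tag{18}
$$

For $D\ge D_0$ we have $\max_kn_k\ge c$. In particular, $\max_kn_k\to0$ if and only if $T/T_*\to\infty$.

*Proof.* The matrix $\gamma$ is analytic in $z$, with linear term $ze^{-h/T}$. By (16) and Cauchy's estimate, the remainder is at most $Cz^2$ in operator norm and $Cz^2|\Lambda|\Omega(T)$ in trace norm. After decreasing $z_0$, (5) gives $D\asymp z$ for $z\le z_0$.

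The density increases with $z$, so a sufficiently small $D$ forces $z\le z_0$. Equations (17) and (18) now follow from the remainder bounds, (12), and translation invariance.

Now let $D\ge D_0$, so that $T\le CT_*$. Since $\max_kn_k\ge n$, we may assume that $n$ is small. Lemma 1(c) provides at least $\bar N$ separated packets of energy at most $CT_*$. Occupy each with at most one atom, with probabilities that give the density $n$.

This trial state has no interaction energy. The variational principle gives $\langle K_0\rangle-TS(\rho)\le C\bar NT_*$, where $S(\rho)$ is the entropy. Comparison with the ideal gas at temperature $2T$ and fugacity $1/e$ gives

$$
S(\rho)\le\frac{\langle K_0\rangle}{2T}+\bar N+C|\Lambda|\Omega(T)\le\frac{\langle K_0\rangle}{2T}+C\bar N .
$$

Thus $\langle K_0\rangle\le C\bar NT_*$. At least half of the atoms then occupy modes with $\varepsilon\le2CT_*$. By Lemma 1(a), the number of these modes is at most a constant times $\bar N$. ∎

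At $\delta=0$ we have $\varepsilon\simeq p^4/4+q^2$ near the minimum. Equation (18) shows that the coherence lengths $T^{-1/4}$ along the $J_2$ bonds and $T^{-1/2}$ across them are of the correct order. For $T\ge Cn^{4/3}$, the incoherent window contains all anisotropies with $|\delta|\le c(T/n)^2$.

### B. Results in the spiral and Néel regimes

For $\delta\ne0$ the band has $\nu$ quadratic minima $k_\sigma$, with $\varepsilon(k_\sigma+\kappa)\simeq a_x\kappa_x^2+a_y\kappa_y^2$. From (2), $(\nu,a_x,a_y)$ equals $(1,\delta,1+\delta)$ for $\delta>0$ and $(2,|\delta|(2+\delta),(1+\delta)^2)$ for $\delta<0$. The inverse density of states at the band edge is

$$
G(\delta)=\frac{2\pi\sqrt{a_xa_y}}{\nu}=
\begin{cases}2\pi\sqrt{\delta(1+\delta)},&\delta>0,\\[2pt]
\pi(1+\delta)\sqrt{|\delta|(2+\delta)},&\delta<0.\end{cases} \tag{19}
$$

The dilute two-dimensional continuum gas is known to have the ideal free energy to leading order [17]. The next theorem establishes ideal behavior for the frustrated lattice, including the approach to the rhombic point.

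**Theorem 3.** Let $v=0$. Take any sequence of parameters with $U\in[0,\infty]$ arbitrary and

$$
T\to0,\qquad\delta^2/T\to\infty,\qquad nG(\delta)/T\to\alpha\in(0,\infty).
$$

Then, with $z_*=1-e^{-\alpha}$,

$$
\frac1{\bar N}\sum_k\Big|n_k-\frac1{z_*^{-1}e^{\varepsilon(k)/T}-1}\Big|\longrightarrow0. \tag{20}
$$

The limiting profile has peaks of height $e^\alpha-1$ at the spiral or Néel momenta.

*Proof.* First prescribe a fugacity $z$ that converges to a limit in $(0,1)$. Put $\lambda_{x,y}=(a_{x,y}/T)^{1/2}\asymp\ell_{x,y}(T)$, and let division by $\lambda$ act componentwise. Since $\delta^2/T\to\infty$, (2) gives

$$
\varepsilon(k_\sigma+\kappa/\lambda)/T\to|\kappa|^2 \tag{21}
$$

locally uniformly. By Lemma 1(b), the left side is at most $C(1+|\kappa|)^4$.

The estimates in the proof of Lemma 1(a) confine $\{\varepsilon\le tT\}$ to bounded values of $\kappa$ around the minima. Hence $\mathcal N(tT)\sim tT/G$. Dominated convergence then gives, for the ideal gas,

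$$
\frac{\ln Z_0}{|\Lambda|}\sim\frac TG\,\mathrm{Li}_2(z),\qquad
\frac{\bar N_0}{|\Lambda|}\sim-\frac TG\ln(1-z). \tag{22}
$$

We next bound $Z$ from below. Let $\Phi$ be a smooth wave function of $N$ bosons with $\nu$ internal states in the square $(0,M)^2$. Take it to vanish near the boundary and near all coincidences of positions. Define

$$
\Psi_\Phi=\Big(\frac2{\lambda_x\lambda_y}\Big)^{N/2}\sum_{\sigma_1,\dots,\sigma_N}
e^{i\sum_ik_{\sigma_i}\cdot r_i}\,\Phi_{\sigma_1\dots\sigma_N}(r_1/\lambda,\dots,r_N/\lambda).
$$

This lattice state has no double occupancy, so its energy is independent of $U$.

By (21) and dominated convergence in Fourier space, $K_0/T$ acts on each envelope as $-\Delta$, up to a uniformly vanishing error. In scalar products, terms with equal internal indices are Riemann sums. The other terms contain a factor $e^{\pm2ip_*x_i}$. Summation by parts bounds them by $O(1/(p_*\lambda_x))=O(\sqrt T/|\delta|)$. Thus

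$$
\|\Psi_\Phi\|^2\to\|\Phi\|^2,\qquad\langle\Psi_\Phi,K\Psi_\Phi\rangle/T\to\|\nabla\Phi\|^2,
$$

uniformly on the unit ball of any finite-dimensional space of such $\Phi$.

The coincidence sets have codimension two. A logarithmic cutoff removes them at arbitrarily small cost in $H^1$, so these $\Phi$ are dense in the bosonic space $H_0^1$. They therefore approximate any finite set of levels of the free continuum gas with Dirichlet walls.

Fill the torus with rectangles of sides $M\lambda_x,M\lambda_y$ and take products of the trial states. Their supports are eventually not joined by any bond, so their energies add. By the min-max principle, $\ln Z$ per rectangle is asymptotically at least the continuum Dirichlet value. That value is $\nu M^2\mathrm{Li}_2(z)/(4\pi)+o(M^2)$ for large $M$.

A rectangle contains asymptotically $M^2\lambda_x\lambda_y/2$ sites. Letting $M\to\infty$ last, we recover the value in (22). Consequently

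$$
S(\rho|\rho_0)\le\ln(Z_0/Z)=o(\bar N_0),
$$

and Lemma 2 gives $\sum_k|n_k-n_k^0|=o(\bar N_0)$. In particular $nG/T\sim-\ln(1-z)$.

When the density is prescribed instead, compare with fixed fugacities on either side of $z_*$. Monotonicity of $n$ in $z$ forces $z\to z_*$, and (20) follows. ∎

Theorems 2 and 3 give the reentrant behavior at one density and one temperature. Set $T=\tau n$ with $\tau$ fixed and let $n\to0$. For every fixed $\delta\ne0$ the limiting peak height is $e^{G(\delta)/\tau}-1$, which is exponentially large for small $\tau$. At $\delta=0$ the largest occupation is of order $\tau^{-3/4}n^{1/4}$ and tends to zero.

Near the rhombic point, $G\simeq2\pi\sqrt\delta$ on the Néel side and $G\simeq\pi\sqrt{2|\delta|}$ on the spiral side. A narrow window defined by a given peak height therefore extends twice as far into the spiral regime as into the Néel regime.

### C. Results at arbitrary filling

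At weak coupling the window also exists in a dense, highly degenerate gas.

**Theorem 4.** Let $v=0$, $U<\infty$, and $T\le\min(1,n^{4/3})$. Put

$$
\xi_x=n/T,\qquad\xi_y=(n/T)^2,\qquad\Gamma=Un\xi_y^2 .
$$

If $|\delta|\le c(T/n)^2$ and $d\neq0$, then

$$
|g(d)|\le C\sqrt\Gamma+\frac{C}{|d_x|/\xi_x+|d_y|/\xi_y}. \tag{23}
$$

For every $\delta\ne0$ and even $d_y>0$,

$$
1-g(0,d_y)\le C\Gamma\Big(\frac{d_y}{\xi_y}\Big)^2+\frac{CT}{n\sqrt{|\delta|}}\ln(2+|\delta|d_y). \tag{24}
$$

Choose $d_y$ to be a large fixed multiple of $\xi_y$, and then take $\Gamma$ small. The coherence at this distance is close to zero for $|\delta|\ll(T/n)^2$. It is close to one for $|\delta|\gg(T/n)^2$, on both sides.

*Proof.* Let $\rho_0$ be the ideal-gas state of the same density, with chemical potential $\mu<0$. Its interaction energy is $Un\bar N$ by Wick's rule. The state $\rho$ minimizes the free energy at this density and $V\ge0$, so

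$$
S(\rho|\rho_0)\le Un\bar N/T. \tag{25}
$$

By (6), the ideal-gas density is at most $CT|\mu|^{-1/4}$. For $\delta^2\le|\mu|\le T$ it is at least $cT|\mu|^{-1/4}$, by Lemma 1(a).

Put $E=(T/n)^4\le T$. If $|\delta|\le c\sqrt E$, these bounds and monotonicity in $\mu$ give $|\mu|\asymp E$. Thus $1-e^{\mu/T}\asymp E/T$. For $\Gamma\le1$, Lemma 2 with $a=\sqrt\Gamma/4$ shows that $g$ differs from the ideal function $g_0$ by at most $C\sqrt\Gamma$. For $\Gamma>1$ this is trivial.

Integration by parts, (4), and (6) give

$$
|d_xg_0(d)|\le\frac Tn\,\overline{\frac{|\partial_p\varepsilon|}{(\varepsilon+|\mu|)^2}}
\le\frac{CT\ell_x(E)}n\,\overline{(\varepsilon+E)^{-1}}\le C\xi_x .
$$

The same argument gives $|d_yg_0(d)|\le C\xi_y$, which proves (23).

For (24), take $E=d_y^{-2}$ instead. Then $1-\cos(qd_y)\le C\min(\varepsilon/E,1)$. Apply (8) with $O=\sum_k\phi_k\hat n_k$ and $\phi_k=\min(\varepsilon,E)/(2T)$. By convexity,

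$$
\ln\langle e^{\phi_k\hat n_k}\rangle_0\le\frac{\phi_k}{e^{\varepsilon/2T}-1}\le\frac{2E}{\varepsilon+E}.
$$

With (25) this yields

$$
\frac1{\bar N}\sum_kn_k\min(\varepsilon/E,1)\le\frac{2Un}E+\frac{CT}n\,\overline{(\varepsilon+E)^{-1}} .
$$

The second bound in (6) finishes the proof. ∎

### D. Results for the exact time evolution

We now consider an isolated gas of $N=n|\Lambda|$ atoms with $v=0$ and any $U\in[0,\infty]$. No thermalization is assumed. We measure the peaks in a single TOF image by

$$
F=\frac1N\sum_k\max(\hat n_k-1,0)=1-\frac{\text{number of occupied modes}}N .
$$

It is near one when the atoms crowd into far fewer than $N$ modes. It is near zero when almost every atom is alone in its mode.

For $E\le1$, let $\mathcal H_E$ be the span of the $N$-particle eigenstates of $K$ with energy at most $NE$. Put $D_E=n/\Omega(E)$.

**Theorem 5.**

(a) If $D_E\ge1$, every initial state in $\mathcal H_E$ satisfies $\langle F\rangle_t\ge1-C/\sqrt{D_E}$ at all times.

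(b) If $D_E\le c$, a uniformly random unit vector in $\mathcal H_E$ satisfies

$$
\langle F\rangle_t\le\frac C{\ln(1/D_E)}\quad\text{for all }|t|\le\exp(2^N),
$$

with probability at least $1-\exp(-2^N)$.

*Proof.* (a) Let $E'=E\sqrt{D_E}$. There are at most $C|\Lambda|\Omega(E')\le CN/\sqrt{D_E}$ modes with $\varepsilon\le E'$. By energy conservation and $K_0\le K$, the mean number of atoms in the other modes is at most $NE/E'=N/\sqrt{D_E}$.

(b) Put one atom in each of $N$ distinct packets from Lemma 1(c). These states are orthonormal, and $K$ is diagonal on them with entries at most $NE$. The min-max principle gives $\dim\mathcal H_E\ge(c/D_E)^N$. This is at least $4^N$ for small $D_E$.

Set $e^a=1/(2D_E)$. Summing over occupation numbers with fugacity $D_E$ and using (5),

$$
\mathrm{Tr}_N\,e^{-K_0/E+aNF}\le D_E^{-N}\prod_k\big(1+2D_Ee^{-\varepsilon(k)/E}\big)\le(C/D_E)^N .
$$

Apply the Gibbs variational principle to the normalized projector on $\mathcal H_E$, whose averages we denote by $\langle\cdot\rangle_{\rm mc}$. It gives

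$$
\ln\dim\mathcal H_E-N+aN\langle F\rangle_{\rm mc}\le N\ln(C/D_E).
$$

Hence $\langle F\rangle_{\rm mc}\le C/a$.

We pass to pure states by the typicality argument of Ref. [18]. For $0\le O\le1$, Lévy's lemma states that a random unit vector in $\mathcal H_E$ has $|\langle O\rangle-\langle O\rangle_{\rm mc}|>s$ with probability at most $2\exp(-cs^2\dim\mathcal H_E)$.

Use $s=1/N$ and $O=F(t)$ on a time grid of spacing $N^{-2}$. Since $|d\langle F\rangle_t/dt|\le2N$, intermediate times add an error of at most $1/N$. The total failure probability is at most $CN^2\exp(2^N-c\,4^N/N^2)$, which is below $\exp(-2^N)$ for large $N$. ∎

Take the same energy $E=\tau n$ for all anisotropies and let $n\to0$. For fixed $\delta\neq0$ we have $D_E\to\sqrt{|\delta|}/\tau$, so (a) gives permanent peaks when $\tau$ is small. The space $\mathcal H_E$ is nonzero there: the trial states in Theorem 3, with $N_1$ atoms per rectangle, have energy per particle $O(n/N_1)$ for any fixed $N_1$. At $\delta=0$ we have $D_E=\tau^{-3/4}n^{1/4}\to0$, and (b) applies.

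Theorem 1 also gives a deterministic statement in a trap. Let $C$ be the constant in (13), and assume $z\le z_0$ and $2Cz<1$. With $e^a=1/(2Cz)$, we have $\mathrm{Tr}\,\rho e^{a\hat n_f}\le2$. Relative entropy to $\rho$ is conserved, so (8) shows that every initial state $\sigma$ obeys

$$
\sup_{t,f}\ \langle\hat n_f\rangle_{\sigma(t)}\le\frac{S(\sigma|\rho)+\ln2}{\ln[1/(2Cz)]}. \tag{26}
$$

A number-conserving unitary applied to $\rho$ that raises $\langle K\rangle$ by $W$ has $S(\sigma|\rho)=W/T$. If $W/T$ is subextensive, no condensate can form in any orbital at any later time.

## VI. Conclusions

The frustrated Bose-Hubbard model has an incoherent window between its spiral and Néel regimes, without any mean-field approximation. At low filling the momentum peaks disappear on the temperature scale $n^{4/3}+n\sqrt{|\delta|}$, for every interaction strength. The window has width of order $(T/n)^2$, and the same width appears at arbitrary filling for weak coupling. In the regimes treated here the incoherent state is close to a thermal ideal gas. Missing peaks between two ordered patterns are therefore not, by themselves, evidence for a spin liquid.

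Evaluating (19) at the hopping ratios of the cases (a)–(h) in Ref. [4] gives $G\approx1.36$, $1.48$, $1.55$, $1.56$, $1.42$, $0.88$, $1.79$, and $3.11$. The minimum is case (f), the only one in which no peak was seen.

This comparison is only qualitative. The simulated quench starts from a Mott insulator and ends at intermediate coupling, which is outside our hypotheses. We have not proved that this particular initial state thermalizes, and we have not evaluated our constants. Outside the window, our lower bounds establish coherence over long but finite distances, not algebraic order.

A natural next step is the strongly interacting degenerate regime $T\ll n^{4/3}$. There the interaction may shift the point at which the stiffness vanishes, and an expansion around the vacuum no longer suffices. The conjectured spin liquid at half filling [1] belongs to that regime and remains open.
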